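\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Elementary Proofs for Broadcasting on Two-Dimensional Regular Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bit is placed at the root of a two-dimensional (2D) regular grid. Every edge is a binary symmetric channel with crossover probability $\delta\in(0,\frac12)$, and all interior vertices apply the same Boolean function to their two inputs. Makur, Mossel, and Polyanskiy proved that deep levels retain no information about the root when this function is AND or XOR, using oriented percolation and coding theory, respectively. We prove both theorems from first principles, for every $\delta$, in under half a page each. For AND, a single induction replaces the percolation argument and also identifies the exact exponential rate of decay. For XOR, it is enough to flip two noise bits. The third main theorem of those authors treats NAND under the hypothesis that a suitable potential function exists. We obtain its conclusion without that hypothesis, from five linear relations that can be checked by hand. Two relations of the same kind handle the implication function. Consequently, broadcasting on the 2D regular grid is impossible for every processing function at every noise level, as they conjectured.
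\end{abstract}

\section{Introduction}

The broadcasting problem asks whether a bit that spreads from one source through a noisy network can still be estimated far from that source. On a tree, this requires the levels to grow exponentially \cite{EKPS}. On a general directed acyclic graph (DAG), a vertex can combine several inputs and correct errors, and logarithmic growth can suffice \cite{MMP20}.

Makur, Mossel, and Polyanskiy \cite{MMP} studied the 2D regular grid, whose levels grow linearly. They conjectured that no processing function, used at all interior vertices, preserves the source bit at any positive noise level. Up to symmetry, the nontrivial functions are AND, XOR, NAND, and implication (IMP). The main theorems of \cite{MMP} settle AND and XOR, and reduce NAND to the construction of a supermartingale. This paper gives short proofs of all three theorems. The third proof is unconditional and extends to IMP.

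\subsection{Motivation}

The grid is a one-dimensional probabilistic cellular automaton (PCA) confined to a cone. Simple one-dimensional PCA with positive noise are expected to forget their initial state, although very elaborate ones need not \cite{Gacs}. Proving this at low noise tends to require substantial machinery even for two-input rules. In the present model the machinery can be avoided. For AND, NAND, and IMP, we start from an event concerning a few vertices and express it in terms of the preceding level. This is easier than following the whole region of disagreement forward from the root.

\subsection{Outline}

Subsection \ref{sec:model} defines the model. Section \ref{sec:main} states the results and compares them with earlier work. Sections \ref{sec:and} and \ref{sec:xor} contain the proofs for AND and XOR, and Section \ref{sec:nand} treats NAND and IMP. Each of these three sections depends only on Subsection \ref{sec:model}. Section \ref{sec:conc} lists some open questions.

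\subsection{2D Regular Grid Model}
\label{sec:model}

Level $k\ge0$ of the grid consists of the vertices $(k,0),\dots,(k,k)$, and edges lead from $(k,j)$ to $(k+1,j)$ and $(k+1,j+1)$. Vertex $(k,j)$ holds a bit $X_{k,j}$, and $X_k=(X_{k,0},\dots,X_{k,k})$. Each edge independently flips the bit that it carries with probability $\delta\in(0,\frac12)$. The boundary vertices $(k,0)$ and $(k,k)$, $k\geq 1$, store the one bit they receive. An interior vertex stores $f(x_1,x_2)$, where $x_1$ and $x_2$ are the bits received from its left and right parents and $f:\{0,1\}^2\to\{0,1\}$ is a fixed \emph{processing function}.

Let $P^+_{X_k}$ and $P^-_{X_k}$ be the laws of $X_k$ given $X_{0,0}=1$ and $X_{0,0}=0$, and write
\[
d_k\triangleq\big\|P^+_{X_k}-P^-_{X_k}\big\|_{\mathsf{TV}},\qquad \theta\triangleq1-2\delta\in(0,1).
\]
The best estimator of a uniform root bit from $X_k$ errs with probability $(1-d_k)/2$. Accordingly, \emph{broadcasting is impossible} if $d_k\to0$. For any coupling of chains $X^+$ and $X^-$ started from $1$ and $0$, we have
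\begin{equation}\label{eq:coupling}
d_k\le\P(X_k^+\ne X_k^-).
\end{equation}

We use a standard description of the noise, as in \cite{MMP}. Each edge independently applies a random map to its input: it \emph{copies} with probability $\theta$, is \emph{constant $0$} with probability $\delta$, and is \emph{constant $1$} with probability $\delta$. All three maps are non-decreasing, and input $x$ produces output $1$ with probability $\delta+\theta x$. In the \emph{shared coupling}, $X^+$ and $X^-$ use the same map on every edge.

\section{Main Results and Discussion}
\label{sec:main}

Throughout, $\delta\in(0,\frac12)$ is arbitrary.

\subsection{Impossibility Results for AND and XOR 2D Regular Grids}

Our first two results are quantitative forms of \cite[Theorems 1 and 2]{MMP}, which assert that $d_k\to0$.

\begin{theorem}[AND 2D Regular Grid]\label{thm:and}
If $f$ is AND, then for all $k\ge0$,
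\[
(1-2\delta)^k\le d_k\le(k+1)(1-2\delta)^k .
\]
\end{theorem}

Theorem \ref{thm:and} is proved in Section \ref{sec:and}. The proof in \cite{MMP} separates high and low noise. It relies on the phase transition and the edge speed of oriented percolation \cite{Durrett}, together with a stopping time construction that produces two infinite open paths which meet. Our proof needs no percolation and no case distinction. It observes that a vertex can depend on the root only if its set of relevant ancestors never dies out and never receives a constant $0$. This costs a factor $\theta$ per level, however large that set is.

\begin{theorem}[XOR 2D Regular Grid]\label{thm:xor}
If $f$ is XOR, then for all $k\ge1$,
\[
d_k\le(1-4\delta^2)^{1+\lfloor\log_2k\rfloor}.
\]
\end{theorem}

Theorem \ref{thm:xor} is proved in Section \ref{sec:xor}. We keep the key observation of \cite{MMP}: when $k$ is a power of $2$, the root affects only the two endpoints of level $k$. In \cite{MMP}, this is exploited through an equivalence with decoding a linear code, a comparison with erasure channels, and a criterion for bitwise decoding. One explicit coupling replaces these three steps.

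\subsection{Impossibility Results for NAND and IMP 2D Regular Grids}

The implication function is $\mathrm{IMP}(x_1,x_2)=\neg x_1\vee x_2$.

\begin{theorem}[NAND and IMP 2D Regular Grids]\label{thm:nand}
If $f$ is NAND or IMP, then $\sum_{k\ge0}d_k<\infty$. In particular, $d_k\to0$.
\end{theorem}

Theorem \ref{thm:nand} is proved in Section \ref{sec:nand}. Its NAND case establishes \cite[Conjecture 1]{MMP}. It therefore contains \cite[Theorem 3]{MMP}, which derives $d_k\to0$ from the assumed existence of a cyclic potential function with certain properties. Our proof uses no martingales, linear programs, or computer calculations. Together, the three theorems give the whole 2D conjecture of \cite{MMP}.

\begin{corollary}[All Processing Functions]\label{cor:all}
Broadcasting on the 2D regular grid is impossible for every $f:\{0,1\}^2\to\{0,1\}$.
\end{corollary}

\begin{proof}
We follow the reduction in \cite{MMP}. Complementing all bits replaces $f$ by $\neg f(\neg x_1,\neg x_2)$, and reflecting the grid exchanges the arguments of $f$. Neither operation changes $d_k$. Each of the ten functions that depend on both inputs is equivalent in this way to AND, XOR, NAND, or IMP. For the other six functions, every vertex reads at most one edge. In the shared coupling, the chains can then differ at $(k,j)$ only if the $k$ edges of one particular path all copy. Hence $d_k\le(k+1)\theta^k$.
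\end{proof}

\subsection{Related Results in the Literature}

The closest relative of Theorem \ref{thm:and} outside \cite{MMP} is due to Marcovici, Sablik, and Taati \cite{MST}. They prove by coupling that cellular automata with a spreading symbol, such as AND, are ergodic under memoryless noise at the vertices. Following a set of ancestors backward is also the usual duality for additive particle systems \cite{Griffeath}. Our proof applies this idea to edge noise, where it gives an estimate strong enough for a union bound over a whole level.

For any processing function, the Evans--Schulman bound \cite{ES} rules out broadcasting when $2\theta^2<1$, that is, for $\delta>0.146\ldots$; see \cite{MMP}. At the other extreme, Bresler, Guo, and Polyanskiy \cite{BGP} gave a computer-assisted proof for NAND and IMP at all sufficiently small $\delta$. On the infinite line, NAND with edge noise corresponds to a bond percolation game, and Bhasin, Karmakar, Podder, and Roy \cite{BKPR} proved ergodicity for $\delta\ge0.10883$. A random walk method for related PCA is developed in \cite{Casse,CMP}. To our knowledge, Theorem \ref{thm:nand} was not previously known for all $\delta$.

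Section \ref{sec:nand} borrows three ideas. The three-letter process is the envelope of Bu\v{s}i\'c, Mairesse, and Marcovici \cite{BMM}, and is used for NAND in \cite{MMP}. The plan of excluding uncertain sites by linear relations between stationary pattern frequencies comes from the weight function method of Holroyd, Marcovici, and Martin \cite{HMM}, who treat vertex noise. The fact that the edges of the cone eventually become certain appears in \cite{MMP}. The new step for NAND is to work only with differences of moments of two ordered binary configurations, for which the relations are short.

\section{Inductive Analysis of 2D Regular Grid with AND Processing Functions}
\label{sec:and}

\begin{proof}[Proof of Theorem \ref{thm:and}]
Use the shared coupling. Since AND and the edge maps are non-decreasing, $X^-_{k,j}\le X^+_{k,j}$ at every vertex. For a set $S$ of vertices in one level, let $A(S)$ be the event that $X^+$ equals $1$ throughout $S$ but $X^-$ does not. We claim that
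\begin{equation}\label{eq:claim}
\P(A(S))\le\theta^k\qquad\text{for every nonempty subset $S$ of level $k$.}
\end{equation}

This is trivial for $k=0$. For $k\ge1$, let $m\ge1$ be the number of edges entering $S$, and let $S'$ be the set of starting vertices of those that copy. Either chain equals $1$ throughout $S$ if and only if none of these $m$ edges is constant $0$ and the chain equals $1$ throughout $S'$. So $A(S)$ requires that none of the $m$ edges is constant $0$, that at least one of them copies, and that $A(S')$ occurs. The first two requirements hold with probability
\[
(1-\delta)^m-\delta^m=\theta\sum_{i=0}^{m-1}(1-\delta)^i\delta^{m-1-i}\le\theta\big((1-\delta)+\delta\big)^{m-1}=\theta .
\]
The maps on these edges determine $S'$ and are independent of level $k-1$. Conditioning on them and applying the induction hypothesis to $S'$ proves \eqref{eq:claim}.

When $S$ is a single vertex, $A(S)$ is the event that the chains differ there. Thus \eqref{eq:coupling} and a union bound give $d_k\le(k+1)\theta^k$. For the lower bound, $X_{k,0}$ is the root bit after $k$ noisy edges, so $d_k\ge\P(X^+_{k,0}=1)-\P(X^-_{k,0}=1)=\theta^k$.
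\end{proof}

The upper bound did not use the geometry of the grid. On any layered DAG of AND vertices with a single source and $L_k$ vertices in level $k$, the same proof gives $d_k\le L_k\theta^k$, regardless of the indegrees.

\section{Coupling Analysis of 2D Regular Grid with XOR Processing Functions}
\label{sec:xor}

\begin{proof}[Proof of Theorem \ref{thm:xor}]
Let edge $e$ add the bit $R_eB_e$ modulo $2$, where $R_e\sim\mathsf{Bernoulli}(2\delta)$ and $B_e\sim\mathsf{Bernoulli}(\frac12)$ are all independent. Encode level $k$ as the polynomial $\sum_jX_{k,j}t^j$ over $\mathbb{F}_2$. Each step multiplies this polynomial by $1+t$ and adds noise. With the noise held fixed, flipping the root therefore adds $(1+t)^k$ to level $k$. If $k$ is a power of $2$, then $(1+t)^k=1+t^k$, so only $X_{k,0}$ and $X_{k,k}$ change.

Let $N$ be the first $k\in\{1,2,4,\dots\}$ such that $R_e=1$ on both of the edges entering $(k,0)$ and $(k,k)$. Let $B'$ be $B$ with the bits of these two edges flipped. Since $N$ depends only on $R$, the pairs $(R,B)$ and $(R,B')$ have the same law. Run $X^+$ with $(R,B)$ and $X^-$ with $(R,B')$. At level $N$, the two flipped noise bits cancel the effect of the root, so $X^+_N=X^-_N$. All later noise is shared, and the chains agree from then on. By \eqref{eq:coupling},
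\[
d_k\le\P(N>k)=(1-4\delta^2)^{1+\lfloor\log_2k\rfloor}. \qedhere
\]
\end{proof}

\section{Moment Analysis of 2D Regular Grid with NAND or IMP Processing Functions}
\label{sec:nand}

We first show that persistent uncertainty about the root would yield a stationary average over local patterns. We then show that no such average exists for NAND or IMP.

\subsection{Stationary Averages}

Define $Y_{k,j}\in\Y\triangleq\{0,1,u\}$, where $u$ stands for an unknown bit, using the edge maps of the shared coupling. Set $Y_{0,0}=u$. A copying edge transmits its input letter, and a constant edge transmits its constant. A boundary vertex stores the letter it receives. An interior vertex stores $b\in\{0,1\}$ if $f$ equals $b$ however the $u$'s among its inputs are replaced by bits, and stores $u$ otherwise. By induction, $Y_{k,j}\neq u$ implies $X^+_{k,j}=X^-_{k,j}=Y_{k,j}$. Hence
\begin{equation}\label{eq:nk}
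d_k\le n_k\triangleq\E\big[\text{number of $u$'s in level $k$}\big].
\end{equation}

A \emph{test function} of width $w\geq 1$ is a map $\psi:\Y^w\to\R$ that vanishes on $\{0,1\}^w$. Let $K\psi(y_0,\dots,y_w)$ be the expected value of $\psi$ on $w$ consecutive interior vertices whose parents hold $y_0,\dots,y_w$. This is a test function of width $w+1$. For a word $v$ containing $u$, the test function $[v]$ is the indicator of $v$.

\begin{lemma}[Stationary Average]\label{lem:avg}
If $\sum_kn_k=\infty$, then there is a real-valued map $\av{\cdot}$ on test functions such that:
\begin{enumerate}
\item it is linear on each width, it is non-negative on non-negative functions, and $\av{[u]}=1$;
\item it is unchanged when an unused variable is added to $\psi$ on the left or right;
\item $\av{K\psi}=\av{\psi}$ for all $\psi$;
\item if $f$ is symmetric, it is unchanged when the order of the variables is reversed.
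\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_k$ be the expected sum of $\psi$ over all windows of $w$ consecutive vertices in level $k$. Then $|\psi_k|\le w\|\psi\|_\infty n_k$. The sums $M_m=n_0+\dots+n_m\le(m+1)^2$ do not grow exponentially, so $n_{m+1}/M_m\to0$ along some subsequence. By a diagonal argument, there is a further subsequence along which
\[
\av{\psi}\triangleq\lim_m\frac1{M_m}\sum_{k=0}^m\psi_k
\]
exists for all $\psi$. Properties 1 and 4 are immediate.

The first $w$ vertices of a level have all their parents among the first $w$ vertices of the preceding level. If, at some level, the at most $2w$ edges entering these vertices are all constant, then the first $w$ vertices hold no $u$ at that level or any later one. So they hold a $u$ at level $k$ with probability at most $(1-(2\delta)^{2w})^k$, which is summable in $k$. The same is true of the last $w$ vertices. Since $M_m\to\infty$, the first and last windows contribute nothing to the limit.

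Adding an unused variable removes only the first or last window from $\psi_k$, which gives property 2. Likewise, $(K\psi)_k$ is $\psi_{k+1}$ without its first and last windows. Property 3 follows, because $\sum_{k=0}^m(\psi_{k+1}-\psi_k)=\psi_{m+1}-\psi_0=o(M_m)$ along our subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nand} for NAND}

By \eqref{eq:nk}, it suffices to assume that $\sum_kn_k=\infty$ and derive a contradiction from Lemma \ref{lem:avg}.

For a word $y$, let $y^+$ and $y^-$ be the binary words obtained by replacing every $u$ with $1$ and with $0$, respectively. For a real function $\phi$ of bits $x_0,\dots,x_{w-1}$, define
\[
D(\phi)\triangleq\av{\phi(y^+)-\phi(y^-)} .
\]
Then $D$ is linear, vanishes on constants, is invariant under shifts and reflections, and satisfies $D(x_i)=1$. Also, $D(\phi)\ge0$ whenever $\phi$ is non-decreasing. In particular, $D$ is non-negative on monomials, and $D(x_ix_j)\le2$ because $x_i+x_j-x_ix_j$ is non-decreasing.

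Let $T\phi(x_0,\dots,x_w)$ be the expected value of $\phi$ on $w$ consecutive interior vertices of the binary NAND grid, given that their parents hold $x_0,\dots,x_w$. Put
\[
z_i\triangleq1-x_i,\qquad a_i\triangleq\delta+\theta x_i,\qquad\text{so that}\quad a_i^2=\delta^2+\theta x_i .
\]
Given the parents, the children are independent, and child $i$ equals $0$ with probability $a_ia_{i+1}$. Thus, on a multilinear polynomial, $T$ substitutes $a_ia_{i+1}$ for $z_i$ and $1-a_ia_{i+1}$ for $x_i$.

Suppose that the parents hold a word $y$ over $\Y$ and the children hold $\tilde y$. Since the edge maps are non-decreasing and NAND is non-increasing, $\tilde y^{+}$ is the binary update of $y^-$, and $\tilde y^-$ is the binary update of $y^+$. Property 3 of Lemma \ref{lem:avg} therefore gives
\begin{equation}\label{eq:stat}
-D(\phi)=D(T\phi).
\end{equation}
We apply \eqref{eq:stat} to five functions, using the notation
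\begin{gather*}
q=D(x_0x_1),\qquad g=D(x_0x_2),\qquad t=D(x_0x_1x_2),\qquad h=D(x_0x_1x_3)=D(x_0x_2x_3),\\
s=D(x_0x_1x_2x_3),\qquad r=-D(z_0x_1z_2)=2q-1-t .
\end{gather*}
The first two steps bound $r$ from below, and the other three bound it from above.

\textbf{Step 1:} Take $\phi=z_0$, so that $T\phi=a_0a_1$. Then $1=2\delta\theta+\theta^2q$, that is,
\begin{equation}\label{eq:q}
q=1+2\delta/\theta^2 .
\end{equation}

\textbf{Step 2:} Take $\phi=z_0z_1$, so that $T\phi=(\delta+\theta x_0)(\delta^2+\theta x_1)(\delta+\theta x_2)$. Keeping only the monomials $x_0x_1$, $x_1x_2$, and $x_0x_1x_2$ gives $2-q\ge2\delta\theta^2q+\theta^3t$. Substitute $t=2q-1-r$ and \eqref{eq:q}, and use $\theta+2\delta=1$:
\begin{equation}\label{eq:rlow}
\theta^3r\ge q(1+2\delta\theta^2+2\theta^3)-2-\theta^3
=\frac{2\delta}{\theta^2}+(\theta^2+4\delta\theta+4\delta^2)-1=\frac{2\delta}{\theta^2}.
\end{equation}

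\textbf{Step 3:} Take $\phi=z_0x_1z_2$, so that $T\phi=a_0a_3\cdot a_1a_2(1-a_1a_2)$. The terms in $x_1x_2$ cancel in
\begin{equation}\label{eq:cancel}
a_1a_2(1-a_1a_2)=a_1a_2-a_1^2a_2^2=\delta(1-\delta)\big(\delta+\delta^2+\theta x_1+\theta x_2\big).
\end{equation}
Hence
\[
r=\delta(1-\delta)\,D\big((\delta+\theta x_0)(\delta+\theta x_3)(\delta+\delta^2+\theta x_1+\theta x_2)\big).
\]
The cubic terms of this product contribute $2\theta^3h$. Its quadratic coefficients sum to $\delta\theta^2(5+\delta)$, and its linear coefficients sum to $\delta^2\theta(4+2\delta)$. As $D(x_ix_j)\le2$ and $D(x_i)=1$, these terms contribute at most $\delta\theta(10-14\delta-2\delta^2)\le10\delta$. Therefore
\begin{equation}\label{eq:rup}
r\le2\delta(1-\delta)(\theta^3h+5\delta).
\end{equation}

\textbf{Step 4:} Take $\phi=z_0z_1x_2z_3$, so that $T\phi=a_0a_1^2a_4\cdot a_2a_3(1-a_2a_3)$. By \eqref{eq:cancel}, this is a product of non-negative non-decreasing functions, so $D(\phi)\le0$. Since $\phi=z_1x_2z_3-x_0z_1x_2z_3$, we have $D(\phi)=-r-(g-t-h+s)$. Thus
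\begin{equation}\label{eq:s}
s\ge t+h-g-r .
\end{equation}

\textbf{Step 5:} Take $\phi=z_0z_2$, so that $T\phi=a_0a_1a_2a_3$. Keep only the monomials of degree three and four, and then use \eqref{eq:s}:
\[
2-g\ge2\delta\theta^3(t+h)+\theta^4s\ge\theta^3(t+h)-\theta^4g-\theta^4r .
\]
Since $g\ge0$, it follows that $\theta^3(t+h)\le2+\theta^4r$. By \eqref{eq:q},
\[
\theta^3t=\theta^3+4\delta\theta-\theta^3r=\theta(1+4\delta^2)-\theta^3r\ge\theta-\theta^3r .
\]
As $r>0$ by \eqref{eq:rlow}, we obtain
\begin{equation}\label{eq:h}
\theta^3h\le1+2\delta+2\theta^3r .
\end{equation}

To finish, insert \eqref{eq:h} into \eqref{eq:rup} and use $(1-\delta)(1+7\delta)\le1+6\delta$. This gives
\[
(1-4\delta\theta^3)\,r\le2\delta(1+6\delta).
\]
On the other hand, $4\delta\theta^3\le4\delta\theta\le\frac12$. So \eqref{eq:rlow} and Bernoulli's inequality $\theta^{-n}\ge1+2n\delta$ give
\[
(1-4\delta\theta^3)\,r\ge2\delta\,\theta^{-2}(\theta^{-3}-4\delta)\ge2\delta(1+4\delta)(1+2\delta)>2\delta(1+6\delta).
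\]
This is the required contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:nand} for IMP}

Complementing all bits leaves $d_k$ unchanged, so we may take $f(x_1,x_2)=\neg x_1\wedge x_2$. Again, assume that $\sum_kn_k=\infty$ and apply Lemma \ref{lem:avg}.

An interior vertex holds $u$ in exactly two cases: its right input is $u$ and its left input is not $1$, or its left input is $u$ and its right input is $1$. Hence
\begin{equation}\label{eq:Ku}
K[u](y_0,y_1)=\theta\,\I\{y_1=u\}\big(1-\delta-\theta\,\I\{y_0=1\}\big)+\theta\,\I\{y_0=u\}\big(\delta+\theta\,\I\{y_1=1\}\big).
\end{equation}
Averaging gives $1=\theta+\theta^2\av{[u1]}-\theta^2\av{[1u]}$, so $\av{[u1]}\ge2\delta/\theta^2>2\delta$.

Now consider two adjacent interior vertices with parents $y_0,y_1,y_2$. The second can hold $1$ only if its edge from $y_1$ delivers $0$. This has probability $\delta+\theta\,\I\{y_1=0\}$, independently of the first vertex. Using \eqref{eq:Ku},
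\[
K[u1](y_0,y_1,y_2)\le K[u](y_0,y_1)\big(\delta+\theta\,\I\{y_1=0\}\big)=\delta\,K[u](y_0,y_1)+\delta\theta^2\,[u0](y_0,y_1).
\]
Since $\av{K[u]}=1$ and $\av{[u0]}\le1$, averaging gives $\av{[u1]}\le\delta+\delta\theta^2<2\delta$, a contradiction. \hfill$\square$

\section{Conclusion}
\label{sec:conc}

The impossibility theorems of \cite{MMP} follow from an induction on levels for AND and a flip of two noise bits for XOR. A few linear relations remove the hypothesis from the NAND theorem and settle IMP, which completes the 2D conjecture. We close with three questions that these proofs do not answer.
\begin{enumerate}
\item Theorem \ref{thm:and} determines the exponential rate of $d_k$ for AND. What is the rate for NAND, as a function of $\delta$?
\item Is broadcasting still impossible when the processing function may vary from vertex to vertex?
\item Is broadcasting possible at low noise on the three-dimensional grid, as conjectured in \cite{MMP}?
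\end{enumerate}

\end{document}
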